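\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\renewcommand{\Im}{\im}
\renewcommand{\Re}{\re}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rhp}[theorem]{RH problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Existence and zeros of polynomials orthogonal with respect to Bessel functions of arbitrary order}
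\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n$ be the monic orthogonal polynomials for the oscillatory weight $J_\nu$ on $[0,\infty)$. Dea\~no, Kuijlaars and Rom\'an proved for $0<\nu\le 1/2$ that $P_n$ exists for large $n$ and that most of its zeros approach the line $\Re x=\nu\pi/2$. We treat every $\nu>0$. The polynomials exist for large $n$ and the limiting density of zeros does not depend on $\nu$. The limiting line is $\Re x=\mu\pi/2$, where $\mu\in(-1,1]$ is congruent to $\nu$ modulo $2$, so the line suggested by the experiments of Asheim and Huybrechs is correct precisely when $\nu\le1$. We find the exact rate of approach and the real parts of the zeros near the origin. We also show that $P_n$ exists for all $n$ if $\nu\le 1$, and that this range is sharp. The proof is a steepest descent analysis with a local parametrix of Laguerre type at the origin.
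\end{abstract}

\section{Introduction}

The subject of this paper is the linear functional
\begin{equation}\label{L}
\LL(p)=\lim_{s\to0+}\int_0^\infty p(x)J_\nu(x)e^{-sx}\,dx,\qquad \nu\ge0,
\end{equation}
on polynomials, where $J_\nu$ is the Bessel function. Its moments
\[
m_j=\LL(x^j)=\prod_{l=0}^{j-1}(\nu-j+1+2l)
\]
are real polynomials in $\nu$, see \cite[Section 3.4]{AH}. We say that $P_n$ exists if there is a unique monic polynomial $P_n$ of degree $n$ with $\LL(x^jP_n)=0$ for $0\le j<n$. This happens if and only if
\[
\Delta_n(\nu)=\det[m_{i+j}]_{i,j=0}^{n-1}\neq0 .
\]

Asheim and Huybrechs \cite{AH} introduced $P_n$ because its zeros are the nodes of a Gaussian quadrature rule for Hankel transforms. For $\nu=0$ the zeros are purely imaginary. For $\nu>0$ their computations indicated that the zeros gather along the line $\Re x=\nu\pi/2$.

Dea\~no, Kuijlaars and Rom\'an \cite{DKR} proved this for $0<\nu\le1/2$. They showed that $P_n$ exists for large $n$, found the limiting density of the zeros, and obtained
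\begin{equation}\label{old}
\Re x=\frac{\nu\pi}2+\OO\left(n^{\nu-1/2}(\log n)^{-\nu-1/2}\right)
\end{equation}
for zeros $x$ at distance at least $\delta n$ from $0$ and $\pm in\pi$. They expected the same density for $\nu>1/2$, and they asked which curve attracts the zeros in that case. The zeros near the origin were left open for all $\nu>0$. We know of no later work on these questions. For integer $\nu$, Wang and Wu \cite{WW} avoid the existence problem by using quadrature rules of Gauss--Radau type, which involve other polynomials.

We answer these questions for every $\nu>0$. The expectation about the density is correct. The limiting curve is always a vertical segment, but for $\nu>1$ it does not lie on the line $\Re x=\nu\pi/2$: the line jumps back by $\pi$ each time $\nu$ passes an odd integer. Near each jump, the polynomials of one parity fail to exist at certain values of $\nu$.

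\section{Statement of main results}

\subsection{Convergence of zeros}

Our first theorem extends \cite[Theorem 2.1]{DKR} to all orders.

\begin{theorem}\label{Th1}
Let $\nu>0$. Then $P_n$ exists for all large $n$. The zeros of
\[
\widetilde P_n(z)=(in\pi)^{-n}P_n(in\pi z)
\]
tend to $[-1,1]$, and their normalized counting measures converge weakly to $\psi(u)\,du$, where
\[
\psi(u)=\frac1\pi\log\frac{1+\sqrt{1-u^2}}{|u|},\qquad u\in[-1,1].
\]
\end{theorem}

To describe the real parts we put, for an integer $k\ge0$,
\begin{equation}\label{tstar}
t^*_{n,k}=(-1)^{n+k+1}\,\frac{k!\,\Gamma(\nu+k+1)\,\pi^{2\nu}}{\Gamma(\nu)\Gamma(\nu+1)}\,
\frac{n^{\nu-2k-1}}{(4\log n)^{\nu+2k+1}} .
\end{equation}
With a fixed $\nu>0$ we associate the number $\mu\in(-1,1]$ with $\nu-\mu\in2\mathbb Z$, and
\begin{equation}\label{param}
k=\lceil \nu/2\rceil-1,\qquad
\sigma=\begin{cases}1,&\mu>0,\\-1,&\mu\le0,\end{cases}
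\qquad \epsilon_n=|t^*_{n,k}|^{\sigma}.
\end{equation}
Then $\nu-2k=\mu+1-\sigma$, and $\epsilon_n$ is a constant times $n^{|\mu|-1}(\log n)^{-\sigma(\nu+2k+1)}$. In all cases
\begin{equation}\label{epsbounds}
\epsilon_n\to0,\qquad n\epsilon_n\ge c(\log n)^3\quad\text{for some }c>0 .
\end{equation}

\begin{theorem}\label{Th2}
Let $\nu>0$ and $\delta>0$. For large $n$, every zero $x$ of $P_n$ with $|x|\ge\delta n$ has $u=|\Im x|/(n\pi)<1$, and uniformly for these zeros
\begin{equation}\label{sharp}
\Re x=\frac{\mu\pi}{2}-\sigma\epsilon_n^2\left(\frac{\sqrt{1-u^2}}{u^2\,\psi(u)}+o(1)\right).
\end{equation}
\end{theorem}

The function of $u$ in \eqref{sharp} is positive and tends to $\pi$ as $u\to1$. Hence the distance to the line has exact order $\epsilon_n^2$, also for the extreme zeros. For $0<\nu\le1$ this order is $n^{2\nu-2}(\log n)^{-2\nu-2}$, to be compared with \eqref{old}.

The next theorem accounts for all zeros.

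\begin{theorem}\label{Th3}
Let $\nu>0$ and let $n\to\infty$.
\begin{itemize}
\item[\rm(a)] With $L_k^{(\nu)}$ the Laguerre polynomial, we have locally uniformly for $\zeta\in\mathbb C$
\[
\frac1{P_n(0)}P_n\left(\frac{\pi\zeta}{2\log n}\right)\to e^{-\zeta/2}\,\frac{L_k^{(\nu)}(\zeta)}{L_k^{(\nu)}(0)} .
\]
\item[\rm(b)] If $n+k$ is even, then $P_n$ has a simple real zero $x_n^*=2\pi\sigma n\epsilon_n(1+o(1))$.
\item[\rm(c)] Uniformly for all zeros $x$ of $P_n$, except $x_n^*$ when $n+k$ is even,
\begin{equation}\label{allzeros}
\Re x=\frac\pi2\left(\mu-\sigma+\sigma\,\frac{\log\epsilon_n}{\log\min\{\epsilon_n,(1+|x|)/n\}}\right)+o(1).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The right-hand side of \eqref{allzeros} is $\mu\pi/2+o(1)$ for $|x|\ge n\epsilon_n$. For smaller $|x|$ the zeros leave the line and bend towards the origin. For example, if $0<\nu<1$ and $|x|=n^a$ with $0\le a\le\nu$, then $\Re x=\frac\pi2\frac{a(1-\nu)}{1-a}+o(1)$.
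\end{remark}

\subsection{Existence and discussion}

\begin{theorem}\label{Th4}
\begin{itemize}
\item[\rm(a)] If $0\le\nu\le1$, then $P_n$ exists for every $n$.
\item[\rm(b)] For each integer $k\ge0$ and all large $n\equiv k\pmod 2$, the polynomial $\Delta_n$ has a real zero
\begin{equation}\label{badnu}
\nu=2k+1+(4k+2)\frac{\log\log n}{\log n}+\OO\left(\frac1{\log n}\right).
\end{equation}
For large $n$, every zero of $\Delta_n$ in a fixed bounded subset of $[0,\infty)$ has this form for some $k\equiv n \pmod 2$.
\end{itemize}
\end{theorem}

So the set of $\nu\ge0$ for which some $P_n$ does not exist accumulates exactly at the odd integers. In particular, the range in (a) cannot be enlarged.

These effects set in very slowly. For $\nu=1.3$ the limiting line is $\Re x=-0.35\pi$. But $|t^*_{n,0}|$, which governs the passage to that line, is about $0.1$ at $n=200$ and reaches $1$ only for $n$ of order $10^{11}$. This is consistent with the zeros near $\Re x=0.65\pi$ in \cite[Figure 2]{DKR}. Theorem \ref{Th6} describes the passage.

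\subsection{Asymptotic behavior}

On $\mathbb C\setminus[-1,1]$ we take $(z^2-1)^{1/2}\sim z$ at infinity and put
\[
f(z)=z+(z^2-1)^{1/2},\qquad b(z)=\frac{(z^2-1)^{1/2}-i}{z},\qquad
A(z)=\left(\frac{zf(z)}{2(z^2-1)}\right)^{1/4},
\]
with $A(\infty)=1$. We have $\Re b>0$, and powers of $b$ are principal. We also put $g(z)=\int_{-1}^1\log(z-u)\psi(u)\,du$.

\begin{theorem}\label{Th5}
Let $\nu>0$. Uniformly on compact subsets of $\Cb\setminus[-1,1]$,
\[
\widetilde P_n(z)=e^{ng(z)}A(z)\,b(z)^{-\mu/2}\Big(1+(-1)^{n+k+1}\epsilon_n\big(b(z)^\sigma-1\big)+o(\epsilon_n)\Big).
\]
\end{theorem}

The last theorem is uniform in $\nu$. Put
\begin{equation}\label{kappa}
\lambda=2n\log n,\qquad \kappa_n=\frac1{\Gamma(\nu)\Gamma(\nu+1)}\left(\frac{\pi^2n}{4\log n}\right)^{\nu},
\end{equation}
and let $k(n,\nu)$ be the integer $k$ with $\lambda^{2k}\le\kappa_n<\lambda^{2k+2}$. For fixed $\nu>0$ and large $n$ it is the $k$ of \eqref{param}.

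\begin{theorem}\label{Th6}
Let $\mathcal I\subset(0,\infty)$ be compact. For large $n$, $\nu\in\mathcal I$ and $k=k(n,\nu)$, there are $t_n\in\mathbb R$ and $d_n\in\mathbb C$ with
\[
t_n=t^*_{n,k}(1+o(1)),\qquad d_n=1+t_n+\OO\big((1+|t_n|)/n\big),
\]
such that the following statements hold. All error terms are uniform in $\nu\in\mathcal I$.
\begin{itemize}
\item[\rm(a)] $P_n$ exists if and only if $d_n\ne0$. In that case, uniformly on compact subsets of $\Cb\setminus[-1,1]$,
\begin{equation}\label{outer}
d_n\widetilde P_n=e^{ng}A\,b^{k-\nu/2}\left(1+t_nb+\OO\Big((1+|t_n|)\frac{\log n}{n}\Big)\right).
\end{equation}
\item[\rm(b)] Let $\delta>0$. If $n$ is large and $|1+t_n|\ge\delta$, then every zero $x$ of $P_n$ with $|\Im x|\ge\delta n$ has $u=|\Im x|/(n\pi)<1$, and
\begin{equation}\label{curve}
\Re x=\frac{(\nu-2k)\pi}2-\frac1{4\psi(u)}\log\frac{1+t_n^2e^{2\pi\psi(u)}}{1+t_n^2e^{-2\pi\psi(u)}}+\OO\left(\frac1n\right).
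\end{equation}
\end{itemize}
\end{theorem}

\subsection{Outline of the paper}

Section \ref{secRH} contains the Deift--Zhou steepest descent analysis \cite{Deift,DKMVZ} of a Riemann--Hilbert (RH) problem for $\widetilde P_n$. The RH problem, the $g$ function, the Szeg\H o functions and the lens are those of \cite{DKR}. We derive them again because we need all $\nu>0$. The local parametrix at the origin in \cite{DKR}, which builds on \cite{KMcL}, is close to the identity matrix. Ours is close to the RH problem for the Laguerre polynomial of degree $k$, and the global parametrix is changed accordingly. Parametrices of finite degree combined with Schlesinger transformations were used by Bertola and Lee \cite{BL} for the birth of a band at a hard edge, and we borrow this idea. The competition between consecutive values of $k$ resembles that between representations of a Fisher--Hartwig symbol in \cite{DIK}.

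The theorems are proved in Section \ref{secproofs}. In Theorem \ref{Th2} the main term can be smaller than the error of the steepest descent analysis, and we reach it by a reflection in the limiting line.

\section{Riemann--Hilbert problem}\label{secRH}

In this section $n$ is large, $\nu\in\mathcal I$ and $k=k(n,\nu)$. Estimates are uniform in $n$ and $\nu$, and $X\asymp Y$ means that $X/Y$ lies between two positive constants. We write
\[
\sigma_3=\mat100{-1},\qquad \sigma_+=\mat0100,\qquad \mathsf J=\mat01{-1}0 .
\]

\subsection{RH problem for the polynomials $\widetilde P_n$}

For $\pm\Re z>0$ let
\[
W(z)=\sqrt{2n}\,K_\nu(\pm n\pi z)e^{\pm n\pi z},\qquad w(z)=W(z)e^{\mp n\pi z\mp i\pi\nu/2}.
\]
Let $w_r$ and $w_l=\overline{w_r}$ be the boundary values on $i\mathbb R$ from the right and the left. By \cite[10.27.8]{DLMF}, $w$ equals $\sqrt{2n}\frac{\pi i}2H^{(1)}_\nu(in\pi z)$ in the fourth quadrant and $-\sqrt{2n}\frac{\pi i}2H^{(2)}_\nu(in\pi z)$ in the third. For $y>0$ and $M_\nu=(J_\nu^2+Y_\nu^2)^{1/2}$ the same formulas give
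\begin{equation}\label{wjump}
(w_r-w_l)(\mp iy)=\pm\sqrt{2n}\,\pi iJ_{\pm\nu}(n\pi y),\qquad
|w_r(\pm iy)|=\sqrt{2n}\,\tfrac\pi2M_\nu(n\pi y).
\end{equation}

Let $\Gamma$ be the real line with $[-1,1]$ replaced by the lower unit semicircle, and put
\[
\LL_n(p)=\int_\Gamma pw\,dz+\int_0^{-i}p\,(w_r-w_l)\,dz .
\]
In \eqref{L} write $2J_\nu=H_\nu^{(1)}+H_\nu^{(2)}$ on $[n\pi,\infty)$, turn the two paths towards $\pm i\infty$, and let $s\to0$. This gives, for every $\nu\ge0$,
\begin{equation}\label{Ln}
\LL_n(p)=\sqrt{2/n}\;\LL\big(p(x/(in\pi))\big).
\end{equation}

\begin{rhp}\label{RHU}
\begin{itemize}
\item[1)] $U:\mathbb C\setminus\mathbb R\to\mathbb C^{2\times2}$ is analytic.
\item[2)] $U_+=U_-(I+w\sigma_+)$ on $\mathbb R\setminus\{0\}$.
\item[3)] $U(z)=(dI+\OO(1/z))z^{n\sigma_3}$ as $z\to\infty$, for some $d\in\mathbb C$.
\item[4)] As $z\to0$, the first column is bounded. The second column is bounded for $\Im z>0$ and is $\OO(|z|^{-\nu})$ for $\Im z<0$.
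\end{itemize}
\end{rhp}

We allow $d=0$ in order to detect the zeros of $\Delta_n$.

\begin{lemma}\label{lemU}
Let $U$ be a solution with $U_{11}\not\equiv0$. Then $\Delta_n\ne0$ if and only if $d\ne0$, and in that case $U_{11}=d\widetilde P_n$.
\end{lemma}

\begin{proof}
The entries $U_{j1}$ are polynomials. Replace $U_{j2}$ by $U_{j2}+wU_{j1}$ in the lower half of the unit disk. The result has the same jumps as $\frac1{2\pi i}\LL_n\big(U_{j1}/(\cdot-z)\big)$, which is bounded near $0$ by \eqref{wjump}. The difference has at most a pole at $0$ and is bounded there from the upper half-plane. So it is entire, and it vanishes identically. Hence
\begin{equation}\label{U2}
U_{j2}(z)\sim-\frac1{2\pi i}\sum_{l\ge0}\LL_n(z^lU_{j1})\,z^{-l-1},\qquad z\to\infty .
\end{equation}
For $0\le l<n$ this gives $\LL_n(z^lU_{11})=0$ and $\LL_n(z^lU_{21})=-2\pi id\,\delta_{l,n-1}$.

If $d=0$, then $\deg U_{11}<n$ and so $\Delta_n=0$. Let $d\neq0$, and suppose that $p\not\equiv0$ has degree $m<n$ and satisfies $\LL_n(z^lp)=0$ for $l<n$. Since $\LL_n(z^{n-1-m}pU_{21})\ne0$ and $\deg U_{21}<n$, there is a least $l$ with $\LL_n(z^lp)\ne0$, and $n\le l\le2n-2-m$. Then $\LL_n(z^{l-n}pU_{11})=d\LL_n(z^lp)\ne0$, although $z^{l-n}p$ has degree less than $n$. This contradiction shows that $\Delta_n\ne0$.
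\end{proof}

\subsection{Szeg\H o function and first transformation}

The function $b$ maps $\Cb\setminus[-1,1]$ conformally onto the right half-plane, with inverse $z=2ib/(1-b^2)$. For $\pm\Im z>0$ we have $|b|^{\pm1}<1$, and $|b|\asymp|z|^{\pm1}$ near $0$. On $(0,1)$ we have $b_\pm=-ie^{\mp\pi\psi}$, and on $(-1,0)$ we have $b_\pm=ie^{\mp\pi\psi}$. Comparing jumps and behavior at infinity, we find
\[
g'=i\log b,\qquad g=\log\frac f{2e}+iz\log b .
\]
Put $\varphi=g+\log(2e)\mp\pi z/2$ for $\pm\Re z>0$. Then $\Re\varphi=0$ on $[-1,1]$, and $\Re\varphi<0$ on the rest of $\mathbb R$, with linear decay at infinity. The derivative of $\Re\varphi$ with respect to $\Im z$ is $-\log|b|$. Therefore $\Re\varphi>0$ for non-real $z$ with $|\Re z|\le1$, and
\begin{align}
\Re\varphi(z)&=|\Im z|\left(\log\frac1{|z|}+\OO(1)\right),\qquad |z|\le\tfrac12,\label{rephi}\\
\phi(y):=\Re\varphi(\pm iy)&=\int_0^y\operatorname{arsinh}\frac1v\,dv\ \ge\ y\log\frac{2e}y,\qquad y>0.\label{phi}
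\end{align}
The two sides of the last inequality differ by $\OO(y^3)$.

The Szeg\H o function
\[
D(z)=\exp\left(\frac{(z^2-1)^{1/2}}{2\pi}\int_{-1}^1\frac{\log W(v)}{\sqrt{1-v^2}}\frac{dv}{z-v}\right)
\]
satisfies $D_+D_-=|D_\pm|^2=W$ on $(-1,1)$. It is positive on the imaginary axis, and $D(-iy)=D(iy)$.

\begin{lemma}\label{lemD}
\begin{itemize}
\item[\rm(a)] $|D(z)|^2\asymp|W(z)|\asymp|z|^{-\nu}(|z|+1/n)^{\nu-1/2}$ for $|z|\le2$, and $D'/D=\OO(1/|z|)$ for $|z|\le1/2$.
\item[\rm(b)] $D=(f/z)^{1/4}(1+\OO(\log n/n))$ on compact subsets of $\Cb\setminus[-1,1]$.
\item[\rm(c)] If $n\to\infty$ and $ny\to0+$, then $D(iy)^2\sim|W(iy)|\sim c_ny^{-\nu}$, where $c_n=\sqrt{n/2}\,\Gamma(\nu)(n\pi/2)^{-\nu}$.
\item[\rm(d)] For fixed $\delta>0$, the function $(z^2-1)^{-1/2}\log(W/D^2)$ is analytic and uniformly bounded near $[\delta,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The bound for $W$ holds because $K_\nu$ has no zeros in the closed right half-plane and has the usual behavior at $0$ and $\infty$ \cite[\S\S10.30, 10.40, 10.42]{DLMF}. The function
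\[
-\nu\log\frac{|b|}{|1+b|^2}+\left(\nu-\tfrac12\right)\log\frac{|b+1/n|\,|1+b/n|}{|1+b|^2}
\]
equals $\log|W|+\OO(1)$ for $|z|\le2$, because $\Re b>0$. Both this function and $\log|D|^2$ are Poisson integrals of their boundary values on $[-1,1]$. So their difference is bounded. Since $D$ continues across the interval as $W/D$, the oscillation of $\log|D|$ is bounded on the disk with center $z$ and radius $|z|/2$. This gives the bound on $D'/D$.

(b) The Szeg\H o function of $|v|^{-1/2}$ is $(f/z)^{1/4}$. Moreover $\log(|v|^{1/2}W(v))$ is $\OO(1/|nv|)$ for $|nv|\ge1$ and $\OO(1+|\log|nv||)$ otherwise. Its norm in $L^1(dv/\sqrt{1-v^2})$ is thus $\OO(\log n/n)$.

(c) $\log D(iy)^2$ is the mean of $\log W$ for the probability density
\[
\frac{y\sqrt{1+y^2}}{\pi\sqrt{1-v^2}\,(v^2+y^2)},\qquad -1<v<1 .
\]
The mean of $\log|v|$ is $\log|iy/f(iy)|=\log y+o(1)$. The remainder $\log(W(v)|v|^\nu/c_n)$ tends to $0$ with $nv$ and is $\OO(\log(2+n|v|))$. Its mean tends to $0$ by dominated convergence in the variable $v/y$.

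(d) The function equals $\frac1\pi\int_{-1}^1\frac{\log W(z)-\log W(v)}{z-v}\frac{dv}{\sqrt{1-v^2}}$. Here $\log W$ is bounded in $L^1$, and it is analytic and bounded near $[\delta,1]$.
\end{proof}

Define
\[
G=(2e)^ne^{ng}b^{-\nu/2}/D=f^nb^{inz-\nu/2}/D,\qquad \Omega=wG^2 .
\]
Then $G\sim G_\infty z^n$ at infinity with $G_\infty=(2e)^n/D(\infty)>0$. On $(-1,1)$ we have $G_+G_-=1/w$. By Lemma \ref{lemD}(a),
\begin{equation}\label{Omega}
|\Omega|\asymp e^{2n\Re\varphi}|b|^{-\nu},\qquad |z|\le2 .
\end{equation}
The first transformation is $T=G_\infty^{\sigma_3}UG^{-\sigma_3}$. It gives $T=dI+\OO(1/z)$ at infinity. The jump of $T$ is $I+\Omega\sigma_+$ on $\mathbb R\setminus[-1,1]$, and on $(-1,1)$ it is
\[
\mat{1/\Omega_+}10{1/\Omega_-}=\mat10{1/\Omega_-}1\mathsf J\mat10{1/\Omega_+}1 .
\]

\subsection{Second transformation}

Fix $0<\rho\le1/8$. Open a lens around $(-1,1)$ in the strip $|\Re z|<1$ that contains the disk $|z|\le\rho$ and crosses the imaginary axis at $\pm2i\rho$. Put $S=T$ outside the lens, and inside the lens put
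\begin{equation}\label{S}
S=T\mat10{\mp1/\Omega}1,\qquad\text{so that}\qquad T_{11}=S_{11}\pm S_{12}/\Omega,\qquad \pm\Im z>0 .
\end{equation}
The jump of $S$ is $\mathsf J$ on $(-1,1)$, it is $\left(\begin{smallmatrix}1&0\\1/\Omega&1\end{smallmatrix}\right)$ on the lips, and it is $I+\Omega\sigma_+$ on $\mathbb R\setminus[-1,1]$. At $\pm iy$ with $0<y<2\rho$ we have $S_l=S_r\left(\begin{smallmatrix}1&0\\j_\pm&1\end{smallmatrix}\right)$, where $j_\pm=\pm(1/\Omega_r-1/\Omega_l)$. By \eqref{wjump},
\begin{equation}\label{j}
j_\pm(y)=2i(-1)^n\,\frac{J_{\mp\nu}(n\pi y)}{M_\nu(n\pi y)}\,\frac{D(iy)^2}{|W(iy)|}\,b(\pm iy)^\nu\,e^{-2n\phi(y)} .
\end{equation}

For fixed $n$ and $z\to0$ we have $|G|\asymp1$, $|\Omega|\asymp|z|^{-\nu}$ in the upper half-plane, and $|G|\asymp|\Omega|\asymp|z|^\nu$ in the lower one. Hence every $S$ that has the above jumps, is locally bounded, and satisfies $S=dI+\OO(1/z)$ gives a solution of RH problem \ref{RHU}. We now construct such an $S$.

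\subsection{Global parametrix}

The matrix
\[
N_0=\frac{f^{1/2}}{\sqrt2\,(z^2-1)^{1/4}}\mat1{i/f}{-i/f}1
\]
has jump $\mathsf J$ on $(-1,1)$, determinant $1$, and value $I$ at infinity. Since $b_+b_-=-1$, the same is true of
\[
N=\sigma_3^kN_0\diag\big(b^k,(-b)^{-k}\big).
\]
For $t\in\mathbb R$ let $v_0(z)=(1+t)(1,0)-\frac{it}z(1,(-1)^k)$. Multiplying out gives
\begin{equation}\label{v0}
v_0N=\Big(N_{0,11}\,b^k(1+tb),\ N_{0,12}\,(-b)^{-k}(1-t/b)\Big).
\end{equation}

\subsection{Local parametrices near $\pm1$}

Fix $\delta\in(\rho,1)$. The function $\xi=(-\frac32\varphi)^{2/3}$ is conformal near $[\delta,1]$ and real on the real axis, with
\begin{equation}\label{xi}
\xi(1)=0,\qquad |\xi(u)|^{1/2}\xi'(u)=\pi\psi(u),\qquad \delta\le u\le1 .
\end{equation}
Let $\UU\supset[\delta,1]$ be the preimage under $\xi$ of a thin open rectangle. We take it so thin that it avoids $|z|\le\rho$ and that $|\arg b|\ge\pi/4$ on it. In $\UU$ the lips follow the rays $\arg\xi=\pm2\pi/3$. There $\Omega^{1/2}=e^{n\varphi+\theta}$, with
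\[
\theta=\tfrac12\log(W/D^2)-\tfrac\nu2\log(ib).
\]
By Lemma \ref{lemD}(d), $\theta$ is uniformly bounded and $\theta_+=-\theta_-$ to the left of $1$. With $Z=n^{2/3}\xi$ and $\Ai_\pm=\frac12(i\Bi\pm\Ai)$, put for $\pm\Im z>0$
\begin{equation}\label{TAi}
T^{\Ai}=\sqrt\pi\,Ne^{\theta\sigma_3}\mat1{-1}{-i}{-i}Z^{\sigma_3/4}\mat{\Ai(Z)}{\Ai_\pm(Z)}{\Ai'(Z)}{\Ai_\pm'(Z)}\Omega^{-\sigma_3/2}.
\end{equation}
This is the usual Airy parametrix \cite[\S7.6]{Deift}. The product of the factors before the Airy matrix is analytic in $\UU$, and $T^{\Ai}$ has the jumps of $T$. Applying \eqref{S} to $T^{\Ai}$ gives a matrix $P$ with the jumps of $S$ in $\UU$ and with $PN^{-1}=I+\OO(1/n)$ on $\partial\UU$. We define $P$ in $-\UU$ in the same way.

\subsection{Local parametrix near $z=0$}

Near $0$ we write $\widehat X=X$ for $\Im z>0$ and $\widehat X=X\mathsf J$ for $\Im z<0$, for each of $X=S,N,N_0,P$. This removes the jump on the real axis. The continuation of $b$ from the upper half-plane is $\hat b=-iz/(1+\sqrt{1-z^2})$, and
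\[
\widehat N=E(z)z^{k\sigma_3},\qquad E=\sigma_3^k\widehat N_0\diag\big((\hat b/z)^k,(-\hat b/z)^{-k}\big).
\]
The matrix $E$ is analytic for $|z|<1$, with determinant $1$ and zero-free entries. From $\widehat N_0(0)=2^{-1/2}\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$ and $(N_0^{-1}N_0')_{21}=\frac i{2(z^2-1)}$ we get
\begin{equation}\label{E0}
(E^{-1}E')_{21}(0)=-i\,2^{-2k-1},\qquad (1,0)\,E(0)\sigma_+E(0)^{-1}=2^{-2k-1}(1,(-1)^k).
\end{equation}

\subsubsection{The jumps in the local variable}

Let $\zeta=i\lambda z$ and $\kappa=(-1)^n\kappa_n$, see \eqref{kappa}. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and vanishes beyond $1/2$. For real $\zeta\neq0$ and $y=|\zeta|/\lambda$, define
\[
\omega(\zeta)=\frac{\chi(y)j_-(y)}{2\pi i\kappa}\quad(\zeta>0),\qquad
\omega(\zeta)=-\frac{\kappa\chi(y)j_+(y)}{2\pi i}\quad(\zeta<0).
\]
This function is real by \eqref{j}. In the disk $|z|<\rho$, the jump of $\widehat S\diag(1,\kappa^{-1})$ across the real $\zeta$-axis, oriented from left to right, is
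\begin{equation}\label{JPsi}
\mat1{2\pi i\omega}01\quad(\zeta>0),\qquad \mat10{2\pi i\omega}1\quad(\zeta<0).
\end{equation}

\begin{lemma}\label{lemomega}
We have $|\omega|+|\zeta\omega'|=\OO\big(|\zeta|^\nu e^{-\frac12|\zeta|^{1/2}}\big)$. For $\zeta<0$ this holds with an additional factor $(\log n)^{-2\nu}$. Moreover $\omega(\zeta)-\zeta^\nu e^{-\zeta}\to0$ locally uniformly on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $s=n\pi y=\pi|\zeta|/(2\log n)$. Write $J_\nu=M_\nu\cos\theta_\nu$ and $Y_\nu=M_\nu\sin\theta_\nu$, so that $J_{-\nu}=M_\nu\cos(\theta_\nu+\nu\pi)$. By \cite[\S10.18]{DLMF},
\[
s\theta_\nu'=\frac{2}{\pi M_\nu^2}\asymp s^{2\nu}(1+s)^{1-2\nu},\qquad \frac{sM_\nu'}{M_\nu}=\OO(1).
\]
Also $J_\nu/M_\nu=\OO(s^{2\nu})$. In \eqref{j} we use these bounds, Lemma \ref{lemD}(a), and $b(\pm iy)\asymp y^{\pm1}$. Since
\[
s^{2\nu}y^{-\nu}\asymp\kappa_n|\zeta|^\nu,\qquad \kappa_ny^\nu\asymp(\log n)^{-2\nu}|\zeta|^\nu,
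\]
we get $\omega=\OO(|\zeta|^\nu e^{-2n\phi})$, with the additional factor for $\zeta<0$. Applying $\zeta\,d/d\zeta$ multiplies this bound by at most $\OO((1+|\zeta|)(1+n\phi))$, because $y\phi'\le\phi$. By \eqref{phi},
\[
2n\phi(y)\ge\frac{|\zeta|}{\log n}\log\frac{2e\lambda}{|\zeta|}\ge|\zeta|^{1/2}-1,\qquad |\zeta|\le\lambda,
\]
as one sees by treating $|\zeta|\le\sqrt n$ and $|\zeta|>\sqrt n$ separately. This proves the bounds.

For $\zeta$ in a compact subset of $(0,\infty)$ we have $s\to0$ and $2n\phi\to\zeta$. Further
\[
\frac{J_\nu(s)}{M_\nu(s)}\sim\frac{\pi(s/2)^{2\nu}}{\Gamma(\nu)\Gamma(\nu+1)},\qquad b(-iy)\sim\frac2y .
\]
With Lemma \ref{lemD}(c), this gives $j_-\sim2\pi i\kappa\zeta^\nu e^{-\zeta}$.
\end{proof}

\subsubsection{The model problem}

Let $\pi_j$ be the monic orthogonal polynomials for $v^\nu e^{-v}$ on $(0,\infty)$, with squared norms $h_j=j!\,\Gamma(\nu+j+1)$. Put $\mathcal C_j(\zeta)=\int_0^\infty\frac{\pi_j(v)v^\nu e^{-v}}{v-\zeta}dv$ and
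\[
\Psi^L=\mat{\pi_k}{\mathcal C_k}{-\pi_{k-1}/h_{k-1}}{-\mathcal C_{k-1}/h_{k-1}},
\]
where the second row is $(0,1)$ if $k=0$.

\begin{lemma}\label{lemPsi}
For large $n$ there is a unique analytic $\Psi:\mathbb C\setminus\mathbb R\to\mathbb C^{2\times2}$ with continuous boundary values, with jump \eqref{JPsi}, and with $\Psi\zeta^{-k\sigma_3}\to I$ at infinity. Uniformly in $n$,
\[
\Psi(\zeta)\zeta^{-k\sigma_3}=I+\Psi_1\zeta^{-1}+\Psi_2\zeta^{-2}+\OO(\zeta^{-3}),\qquad|\zeta|\ge1,
\]
with real and bounded $\Psi_1,\Psi_2$. As $n\to\infty$, $\Psi-\Psi^L\to0$ uniformly on bounded sets, and $h:=-(\Psi_1)_{12}=h_k+o(1)$.
\end{lemma}

\begin{proof}
The matrix $\Psi^L$ solves the same problem with $\omega$ replaced by $\omega^L=\zeta^\nu e^{-\zeta}\mathbf 1_{\zeta>0}$, and for it $h=h_k$. Let $\gamma_0=\min(1,\min\mathcal I)$. By Lemma \ref{lemomega}, for each $j$ the function $(1+\zeta^2)^j(\omega-\omega^L)$ is bounded in the H\"older space $C^{\gamma_0}(\mathbb R)$ and tends to $0$ uniformly. So it tends to $0$ in $C^{\gamma_0/2}(\mathbb R)$.

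Write $\Psi=\mathcal R\Psi^L$. The boundary values of $\Psi^L$ are H\"older continuous with polynomial growth. Hence the jump $I+\mathcal E$ of $\mathcal R$ satisfies $(1+\zeta^2)^j\mathcal E\to0$ in $C^{\gamma_0/2}(\mathbb R)$ for each $j$. By the Plemelj--Privalov theorem, the equation
\[
\mathcal R(\zeta)=I+\frac1{2\pi i}\int_{\mathbb R}\frac{\mathcal R_-(v)\mathcal E(v)}{v-\zeta}\,dv
\]
for $\mathcal R_-$ is solved by a Neumann series in that space, and $\mathcal R\to I$ uniformly. Expanding the kernel gives an expansion of $\mathcal R-I$ at infinity that is uniform up to $\mathbb R$, with coefficients and remainder constants that tend to $0$. Uniqueness follows from $\det\Psi=1$ and Liouville's theorem. Since $\omega$ is real, uniqueness gives $\overline{\Psi(\bar\zeta)}=\Psi(\zeta)$, so the coefficients are real.
\end{proof}

\subsubsection{Definition of the parametrix}

Put $\alpha=-(\Psi_2)_{12}/h-(\Psi_1)_{22}$, which is bounded. This choice cancels two terms in the upper right entry of
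\[
\Xi=\Big(I+\frac{h\sigma_+}{\zeta-\alpha}\Big)\Psi\zeta^{-k\sigma_3}
=I+\mat{\OO(\zeta^{-1})}{\OO(\zeta^{-3})}{\OO(\zeta^{-1})}{\OO(\zeta^{-1})},\qquad|\zeta|\ge M,
\]
where $M$ is a large constant. Define
\[
a=\frac\alpha{i\lambda},\qquad \tau=\frac{h\kappa}{(i\lambda)^{2k+1}},\qquad
t=-i\,2^{-2k-1}\tau,\qquad \Lambda=\diag\big((i\lambda)^k,\kappa(i\lambda)^{-k}\big).
\]
Then $t=(-1)^{k+1}h\kappa(2\lambda)^{-2k-1}$ is real and $t=t^*_{n,k}(1+o(1))$. By the choice of $k$, both $t$ and $1/t$ are $\OO(\lambda)$. For $|z|<\rho$ we define $P$ by
\begin{equation}\label{P}
\widehat P=E\Big(I+\frac{\tau\sigma_+}{z-a}\Big)\Lambda^{-1}\Psi(\zeta)\diag(1,\kappa)=E\,\Lambda^{-1}\Xi\Lambda\,z^{k\sigma_3}.
\end{equation}
It has the jumps of $S$, and a pole at $a$ that we remove below. Since $\kappa_n\lambda^{-2k}\asymp|t|\lambda$,
\begin{equation}\label{Xi}
\Lambda^{-1}\Xi\Lambda=I+\mat{\OO(\zeta^{-1})}{\OO(t\lambda\zeta^{-3})}{\OO((t\lambda\zeta)^{-1})}{\OO(\zeta^{-1})},\qquad|\zeta|\ge M.
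\end{equation}
In particular $PN^{-1}=I+\OO(1/\lambda)$ on $|z|=\rho$.

\subsection{Final transformation}

Consider the RH problem for $R$, with $R(\infty)=I$, whose jumps are those that $SP^{-1}$ would have in the three neighborhoods and $SN^{-1}$ outside them. The jumps are $I+\OO(1/n)$ on the boundaries of the neighborhoods and $I+\OO(e^{-cn(1+|z|)})$ on the remaining arcs. They continue analytically off the arcs with the same bounds. By the small norm theory \cite{Deift,DKMVZ}, $R$ exists and $R=I+\OO\big(1/(n(1+|z|))\big)$ uniformly.

Let $\widetilde S=RP$ in the three neighborhoods and $\widetilde S=RN$ elsewhere. This matrix has all the required properties, except for the pole at $a$. In $|z|<\rho$ the matrix $H=RE$ is analytic. Put
\begin{equation}\label{V}
d=1+\tau(H^{-1}H')_{21}(a),\qquad V(z)=dI-\frac\tau{z-a}H(a)\sigma_+H(a)^{-1},\qquad S=V\widetilde S .
\end{equation}
With $K=H(a)^{-1}H$ we have
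\[
H(a)^{-1}VH\Big(I+\frac{\tau\sigma_+}{z-a}\Big)=\Big(dK-\frac{\tau\sigma_+K}{z-a}\Big)\Big(I+\frac{\tau\sigma_+}{z-a}\Big).
\]
The double pole cancels because $\sigma_+^2=0$, and the residue is $\tau(d-1-\tau K_{21}'(a))\sigma_+=0$. So $S$ is locally bounded, and we have a solution of RH problem \ref{RHU}. It does not depend on $\rho$, $\UU$ or the lens: after undoing \eqref{S}, the quotient of two versions of $\widetilde S$ is entire and tends to $I$.

Let $v$ be the first row of $V$. By \eqref{E0}, for $|z|\ge\rho/2$,
\begin{equation}\label{dv}
d=1+t+\OO\big((1+|t|)/n\big),\qquad v=v_0+\OO\big((1+|t|)/n\big).
\end{equation}

\begin{proposition}\label{propS}
Let $\varrho(z)=1/n+1/(\lambda|z|)$. For $|z|\ge M/\lambda$ outside $\pm\UU$ we have
\begin{align*}
S_{11}&=N_{0,11}\,b^k\big[1+tb+\OO\big(\varrho(z)(1+|tb|)\big)\big],\\
S_{12}&=N_{0,12}\,(-b)^{-k}\big[1-t/b+\OO\big(\varrho(z)(1+|t/b|)\big)\big],
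\end{align*}
where in the second formula $|z|\le2$. For $M/\lambda\le|z|\le\rho$, the formulas also hold for the analytic continuations across the real axis.
\end{proposition}

\begin{proof}
For $|z|>\rho$ the first row of $S$ is $vRN$, and we use \eqref{v0} and \eqref{dv}. For $|z|<\rho$ put
\[
(\mathfrak a,\mathfrak b)=vH,\qquad(\mathfrak a_0,\mathfrak b_0)=v_0E=\big(E_{11}(1+t\hat b),\,E_{12}(1-t/\hat b)\big).
\]
By \eqref{V}, the functions $\mathfrak a$ and $\mathfrak b+\tau H_{11}(a)/(z-a)$ are analytic, and $\mathfrak a(a)=H_{11}(a)$. They differ from the analytic functions $\mathfrak a_0$ and $\mathfrak b_0+\tau E_{11}(0)/z$ by $\OO((1+|t|)/n)$. This holds near $|z|=\rho$ by \eqref{dv}, and inside by the maximum principle. Now use $H_{11}(a)=E_{11}(0)+\OO(1/n)$, $a=\OO(1/\lambda)$, and Schwarz's lemma at $a$. We obtain
\begin{equation}\label{ab}
\mathfrak a-\mathfrak a_0=\OO\Big(\frac{1+|tz|}n+\frac{1+|t|}\lambda\Big),\qquad
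\mathfrak b-\mathfrak b_0=\OO\Big(\frac{1+|t/z|}n+\frac{|t|}{\lambda|z|^2}\Big),
\end{equation}
the first in the whole disk and the second for $|\zeta|\ge M$.

The first row of $\widehat Sz^{-k\sigma_3}$ is $(\mathfrak a,\mathfrak b)\Lambda^{-1}\Xi\Lambda$. Since $t^{\pm1}=\OO(\lambda)$, the off-diagonal entries in \eqref{Xi} contribute $\OO(1/\zeta)$ to its first entry and $\OO(|t/z|/|\zeta|)$ to its second. So this row equals
\[
\big(\mathfrak a_0+\OO(\varrho\,(1+|tz|)),\ \mathfrak b_0+\OO(\varrho\,(1+|t/z|))\big)
\]
on the whole annulus, which is the claim.
\end{proof}

\section{Proofs of the Theorems}\label{secproofs}

\subsection{Proof of Theorem \ref{Th6}}\label{sec41}

We take $t_n=t$ and $d_n=d$. Given a compact subset of $\Cb\setminus[-1,1]$, choose the lens and the neighborhoods so that they avoid it. There $U_{11}=e^{ng}b^{-\nu/2}S_{11}D(\infty)/D$. By Proposition \ref{propS} and Lemma \ref{lemD}(b), $U_{11}$ is given by the right-hand side of \eqref{outer}. In particular $U_{11}\not\equiv0$, and Lemma \ref{lemU} gives (a).

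For (b), choose $\UU\supset[\delta/4,1]$. If $|\Re z|\ge\delta/\pi$ and $z\notin\pm\UU$, then $b(z)$ lies in a compact set that meets the real axis only at $1$. Since $|1+t|\ge\delta$, we have $|1+tb|\asymp1+|t|$ there, and (a) excludes zeros. The zeros of $\widetilde P_n$ are symmetric in the imaginary axis, so it remains to study those in $\UU$.

In $\UU$ let $(q_1,q_2)=vRN$. Each entry agrees with the corresponding entry of \eqref{v0} up to a factor $1+\OO(1/n)$. Hence
\begin{equation}\label{Theta}
e^{2\Theta}:=i\,e^{2\theta}\frac{q_1}{q_2}=e^{2\theta}f\,(-b^2)^k\,\frac{1+tb}{1-t/b}\,\big(1+\OO(1/n)\big).
\end{equation}
This is an analytic, zero-free function of $\xi^{1/2}$, which is inverted when $\xi^{1/2}$ changes sign and equals $1$ at $z=1$. So we may write $\Theta=\xi^{1/2}\vartheta$, with $\vartheta$ analytic and uniformly bounded in $\UU$. By Schwarz's lemma, dropping the last factor in \eqref{Theta} changes $\vartheta$ by $\OO(1/n)$.

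For a solution $y$ of Airy's equation put
\[
\TT y=y(Z)\cosh\Theta-n^{-1/3}y'(Z)\,\xi^{-1/2}\sinh\Theta .
\]
Then \eqref{TAi} gives, for $\pm\Im z>0$,
\begin{equation}\label{UAi}
G_\infty(U_{11},U_{12})=n^{1/6}F\,\big(w^{-1/2}\,\TT\!\Ai,\ w^{1/2}\,\TT\!\Ai_\pm\big),\qquad F^2=-4\pi i\,\xi^{1/2}q_1q_2,
\end{equation}
where $F$ is analytic and zero-free in $\UU$.

The function $Y(\varsigma)=y(Z+n^{-1/3}\varsigma)$ solves $Y''=(\xi+\varsigma/n)Y$. The number $\TT y$ is the value at $\varsigma=-\vartheta$ of the solution of $Y''=\xi Y$ with the same initial data. By Gronwall's inequality,
\begin{equation}\label{shift}
\TT y=y(\widehat Z)+\OO(1/n)\big(|y(\widehat Z)|+n^{-1/3}|y'(\widehat Z)|\big),\qquad \widehat Z=n^{2/3}(\xi-\vartheta/n).
\end{equation}

Let $z_0\in\UU$ be a zero of $\widetilde P_n$, and let $u=\Re z_0$. By \eqref{shift}, $\Ai(\widehat Z)=\OO(n^{-4/3})\Ai'(\widehat Z)$ at $z_0$. Since $\widehat Z=\OO(n^{2/3})$, Rouch\'e's theorem gives a zero $Z_*$ of $\Ai$ with
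\begin{equation}\label{Zstar}
\widehat Z(z_0)=Z_*+\OO(n^{-4/3}).
\end{equation}
The zeros of $\Ai$ are real and less than $-2$. Therefore $u<1$, $\Im z_0=\OO(1/n)$, and
\[
n\,\xi'(u)\Im z_0=\Im\vartheta(u)+\OO(1/n).
\]
We have $\Re\Theta_+(u)=-|\xi(u)|^{1/2}\Im\vartheta(u)$. By \eqref{xi}, the zero $x=in\pi z_0$ of $P_n$ thus satisfies $\Re x=\Re\Theta_+(u)/\psi(u)+\OO(1/n)$, where we may drop the last factor in \eqref{Theta}. Finally $|f_+|=1$, $|D_+|^2=W$ and $b_+=-ie^{-\pi\psi}$ give
\[
2\Re\Theta_+=(\nu-2k)\pi\psi-\frac12\log\frac{1+t^2e^{2\pi\psi}}{1+t^2e^{-2\pi\psi}} .
\]
This proves \eqref{curve}. \qed

\subsection{Proofs of Theorems \ref{Th5} and \ref{Th1}}

For fixed $\nu$ we have $t^\sigma\sim(-1)^{n+k+1}\epsilon_n\to0$. Hence $d\ne0$, and $P_n$ exists for large $n$. Moreover
\[
b^{k-\nu/2}\,\frac{1+tb}{1+t}=b^{-\mu/2}\,\frac{1+t^\sigma b^\sigma}{1+t^\sigma},
\]
and $\log n/n=o(\epsilon_n)$ by \eqref{epsbounds}. So Theorem \ref{Th5} follows from \eqref{outer}.

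By Theorem \ref{Th5} and Hurwitz's theorem, the zeros of $\widetilde P_n$ tend to $[-1,1]$, and $\widetilde P_n'/(n\widetilde P_n)\to g'$ off the interval. Every weak limit of the counting measures is thus supported on $[-1,1]$ and has Cauchy transform $g'$. So it equals $\psi(u)\,du$. \qed

\subsection{Proof of Theorem \ref{Th4}}

(a) If $\Delta_n=0$, there is a real polynomial $p\not\equiv0$ of degree less than $n$ that is orthogonal to all polynomials of degree less than $n$. For $\nu<1$ we can shrink the semicircle in \eqref{Ln} to the origin. As in \cite[Proposition 2.5]{DKR}, this gives
\begin{equation}\label{realline}
\LL(q)=\frac1\pi\int_{\mathbb R}q(iy)\,e^{-i\pi\nu\sgn(y)/2}K_\nu(|y|)\,dy .
\end{equation}
For $q(x)=p(x)p(-x)$ the real part of the integrand is $\cos(\nu\pi/2)|p(iy)|^2K_\nu(|y|)$. This contradicts $\LL(q)=0$.

For $\nu=1$ we have $m_{2j}=0$ for $j\ge1$, so $0=\LL(p(x)p(-x))=p(0)^2$. Write $p=xp_1$. Formula \eqref{realline} remains valid if $q(0)=0$, and we reach the contradiction
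\[
0=\LL(p(x)p_1(-x))=\frac1\pi\int_{\mathbb R}|p_1(iy)|^2|y|K_1(|y|)\,dy>0 .
\]

(b) By (a) we may assume $\nu\ge1$. For bounded $\nu$ and $k$,
\[
\log|t^*_{n,k}|=(\nu-2k-1)(\log n-\log\log n)-(4k+2)\log\log n+\OO(1).
\]
So $|t^*_{n,k}|\asymp1$ implies \eqref{badnu}. If $\Delta_n(\nu)=0$, then $d=0$ and $t^*_{n,k}=-1+o(1)$. This proves the last claim.

Now fix $k$ and let $n\equiv k\pmod2$ be large. There is an interval of $\nu$ near $2k+1$ on which $t^*_{n,k}$ decreases from $-1/2$ to $-2$, and on it $k(n,\nu)=k$. Suppose that $\Delta_n$ has no zero in this interval. At $z=8i/15$ we have $b=1/4$, and there
\[
\frac{\widetilde P_n}{e^{ng}A\,b^{k-\nu/2}}=\frac{1+t/4+o(1)}{d}
\]
is a real and continuous function of $\nu$. It does not vanish, because $1+t/4\ge1/2-o(1)$. But it tends to $7/4$ at one endpoint and to $-1/2$ at the other. This is impossible. \qed

\subsection{Proof of Theorem \ref{Th3}}

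(a) Let $\zeta$ be bounded. By \eqref{P}, the first row of $\widehat S$ is
\[
(\mathfrak a,\mathfrak c)\,\Lambda^{-1}\Psi\diag(1,\kappa),\qquad \mathfrak c=\mathfrak b+\frac{\tau\mathfrak a}{z-a}.
\]
The function $\mathfrak c$ is analytic, and $\mathfrak c=\OO(1+t^2)$ by the maximum principle. By \eqref{epsbounds} we have $(|t|+|t|^{-1})/\lambda\to0$. Hence $\mathfrak a\to E_{11}(0)\neq0$ by \eqref{ab}, and $\mathfrak c\Lambda_{11}/\Lambda_{22}\to0$. Lemma \ref{lemPsi} now gives
\[
(i\lambda)^k\widehat S_{11}\to E_{11}(0)\pi_k(\zeta),\qquad \lambda^k\widehat S_{12}=\OO(\kappa_n).
\]

Let $\widehat G=G$ for $\Im z>0$ and $\widehat G=1/(wG)$ for $\Im z<0$. By \eqref{S},
\[
G_\infty U_{11}=\widehat G\Big(\widehat S_{11}+\frac{\widehat S_{12}}{w\widehat G^2}\Big).
\]
Lemma \ref{lemD}(a) and \eqref{rephi} give $|\widehat G|\asymp c_n^{-1/2}$ and $|w\widehat G^2|\asymp|z|^{-\nu}$, and we have $\kappa_n|z|^\nu=\OO((\log n)^{-2\nu})$. So the polynomials $c_n^{1/2}\lambda^kG_\infty U_{11}$ are locally uniformly bounded in $\zeta$. For $\zeta<0$, Lemma \ref{lemD}(c) and \eqref{phi} give $\widehat G\sim i^n2^{\nu/2}c_n^{-1/2}e^{-\zeta/2}$. By Vitali's theorem, a constant multiple of $P_n(\pi\zeta/(2\log n))$ converges locally uniformly to $e^{-\zeta/2}\pi_k(\zeta)$. Since $\pi_k(0)\ne0$, part (a) follows.

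(b) Note that $t<0$ if and only if $n+k$ is even. Put
\[
\mathcal D=\{z:|1+tb|\le\tfrac14\}\ \text{ if }t<0,\qquad \mathcal D=\{z:|1-t/b|\le\tfrac14\}\ \text{ if }t>0 .
\]
On $\mathcal D$ we have $|z|\asymp|\Im z|\asymp\epsilon_n$. By \eqref{epsbounds}, \eqref{rephi} and \eqref{Omega}, $\varrho(z)\to0$ there and $1/\Omega$ is smaller than any power of $n$. So \eqref{S} and Proposition \ref{propS} give
\[
T_{11}=N_{0,11}b^k\big(1+tb+o(1+|tb|)\big)\qquad\text{on }\mathcal D .
\]
If $t>0$, there is no zero in $\mathcal D$. If $t<0$, there is exactly one by Rouch\'e's theorem, and it lies on the imaginary axis by symmetry. At this zero $tb\to-1$, so $x=-2\pi nb/(1-b^2)\sim2\pi\sigma n\epsilon_n$.

(c) Let $M$ be large and $\delta\le\rho$ small. Let $z\notin\mathcal D$ be a zero with $M/\lambda\le r=|z|\le\delta$, and put $x=in\pi z$. Since $\Re b\ge0$, both $|1+tb|$ and $|1-t/b|$ are at least $1/4$. Proposition \ref{propS} gives
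\[
|S_{11}|\asymp|b|^k(1+|tb|),\qquad |S_{12}|\asymp|b|^{-k}(1+|t/b|).
\]
At a zero we have $|\Omega S_{11}|=|S_{12}|$. By \eqref{Omega} and \eqref{rephi}, in either half-plane,
\begin{align*}
\frac{2\Re x}\pi\Big(\log\frac1r+\OO(1)\Big)&=(\nu-2k)\log\frac1r-\log\frac{1+|t|/r}{1+|t|r}+\OO(1)\\
&=\mu\log\frac1r-\sigma\log^+\frac{\epsilon_n}r+\OO(1).
\end{align*}
Hence
\[
\frac{2\Re x}\pi=\mu-\sigma+\sigma\frac{\log\epsilon_n}{\log\min\{\epsilon_n,r\}}+\OO\Big(\frac1{|\log\delta|}\Big).
\]
Replacing $r$ by $(1+|x|)/n$ changes the quotient by $o(1)$. Indeed, $\log r$ changes by $\OO(1)$ if $|x|\ge1$, and by $\OO(\log\log n)=o(|\log r|)$ otherwise.

For zeros with $r\le M/\lambda$, both sides of \eqref{allzeros} tend to $0$. For zeros with $r\ge\delta$, both sides tend to $\mu\pi/2$ by Theorem \ref{Th1} and \eqref{curve}. Since $\delta$ is arbitrary, (c) follows. \qed

\subsection{Proof of Theorem \ref{Th2}}

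Write $\epsilon=\epsilon_n$ and $m=(\nu-\mu)/2$, and use the variable $s=z+i\mu/(2n)$. The limiting line is then $\Im s=0$. For a function $X$ of $s$ put $X^\sharp(s)=\overline{X(\bar s)}$.

Let $x=in\pi z_0$ be a zero with $|x|\ge\delta n$ and $u=\Re z_0>0$, and let $s_0=z_0+i\mu/(2n)$. By Theorems \ref{Th1} and \ref{Th6}(b), $u$ is bounded away from $0$, $u<1$, and
\begin{equation}\label{s0}
\Re x-\frac{\mu\pi}2=-n\pi\Im s_0=o(1).
\end{equation}
We choose $\UU$ so that it contains a fixed neighborhood of all such $z_0$. We shall evaluate a Wronskian at $s_0$ in two ways.

\medskip\noindent\textit{Step 1: the Wronskian.}
We have $W(z)=(\pm z)^{-1/2}\mathcal K(\pm nz)$ for $\pm\Re z>0$. Here $\mathcal K$ is positive on $(0,\infty)$, and $\log\mathcal K(\varsigma)$ has a differentiable expansion in powers of $1/\varsigma$ that starts with $1/\varsigma$. Put
\[
\gamma(s)=(z/s)^{1/2}e^{i\beta/s},\qquad \widetilde w=\gamma w,
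\]
with a real constant $\beta$. For real $s$ with $|s|\ge\epsilon$,
\[
\widetilde w(s)=(-1)^m|s|^{-1/2}e^{-n\pi|s|}e^{i\beta/s}\,\mathcal K\big(n|s|-i\mu\sgn(s)/2\big).
\]
The argument of the last factor is $\OO(n^{-2}s^{-2})$, and its derivative is $\OO(n^{-2}|s|^{-3})$. Choose $\beta=\OO(n^{-2})$ so that $\widetilde w(u)$ is real. Then
\begin{equation}\label{Imw}
\frac{|s\,\Im\widetilde w(s)|}{|s-u|}=\OO\Big(\frac{|\widetilde w(s)|}{n^2|s|}\Big),\qquad s\in\mathbb R,\ |s|\ge\epsilon .
\end{equation}

For $|s|\ge\epsilon$ let $p=G_\infty U_{11}/d$ and $c=\gamma G_\infty U_{12}/d$. Here and below, functions with a jump on $\Im z=0$ are continued analytically so that the jump lies on $\Im s=0$. Then $c_+-c_-=p\widetilde w$, and so
\[
\WW=p^\sharp c+pc^\sharp\qquad\text{satisfies}\qquad \WW_+-\WW_-=2i|p|^2\Im\widetilde w .
\]
By \eqref{Ln}, $\LL_n(z^n\widetilde P_n)$ is real. By \eqref{U2}, the terms of order $1/s$ in $\WW$ therefore cancel, and $s\WW(s)\to0$ at infinity.

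\medskip\noindent\textit{Step 2: the circle $|s|=\epsilon$.}
Put $\mathcal G(s)=(2e)^ne^{ng(s)}/D(s)$, so that $\mathcal G^\sharp=\mathcal G$. We have $g'=i\log b$ and $g''=\OO(1/|z|)$ near $0$. Taylor's formula and Lemma \ref{lemD}(a) give, for $\epsilon\le|s|\le\rho/2$,
\begin{equation}\label{Gs}
G(z)b(z)^m=\mathcal G(s)\big(1+\OO(1/(n|s|))\big),\qquad |w(z)\mathcal G(s)^2|\asymp e^{2n\Re\varphi(s)} .
\end{equation}
Let $t_1=t^\sigma$, so that $t_1^2\sim\epsilon^2$. On $|s|=\epsilon$, Proposition \ref{propS} and \eqref{S} now yield
\begin{align*}
p&=\mathcal G\,\big[N_{0,11}(1+t_1b^\sigma)+o(1)+\OO(e^{-2n\Re\varphi})\big],\\
c&=(-1)^m\mathcal G^{-1}\big[N_{0,12}(1-t_1b^{-\sigma})+o(1)\big],
\end{align*}
with all functions on the right evaluated at $s$. We have $b^\sharp=1/b$, $N_{0,11}^\sharp=N_{0,11}$ and $N_{0,12}^\sharp=-N_{0,12}$. So the main terms contribute to $\WW$ the amount
\[
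(-1)^mN_{0,11}N_{0,12}\,t_1^2\,(b^{2\sigma}-b^{-2\sigma})=2(-1)^m\sigma\,t_1^2/s^2 .
\]
With $\WW_0=2(-1)^m\sigma\epsilon^2/s^2$, it follows from \eqref{rephi} and \eqref{epsbounds} that
\begin{equation}\label{circle}
\int_{|s|=\epsilon}|\WW-\WW_0|\,|ds|=o(\epsilon)+\OO(1/n)=o(\epsilon).
\end{equation}

\medskip\noindent\textit{Step 3: first evaluation.}
For real $s$ with $|s|\ge\epsilon$ we have
\begin{equation}\label{pw}
|p|^2|\widetilde w|=\OO\big(|1-s^2|^{-1/2}e^{-|s|}\big).
\end{equation}
Outside $\pm\UU$ this follows from Proposition \ref{propS}, together with \eqref{Gs} near $0$, \eqref{Omega} on the rest of $(-1,1)$, and the exponential decay of $\Omega$ beyond $\pm1$. In $\UU$ it follows from \eqref{UAi}, because $\Im Z=\OO(n^{-1/3})$ implies $\TT\!\Ai=\OO((1+|Z|)^{-1/4})$. The same holds in $-\UU$ by symmetry.

Apply Cauchy's formula to $s(\WW-\WW_0)$ in $|s|>\epsilon$. By \eqref{circle}, the circle contributes $o(\epsilon^2)$ at $s_0$. By \eqref{Imw} and \eqref{pw}, the real line contributes $\OO(\log n/n^2)$, which is $o(\epsilon^2)$ by \eqref{epsbounds}. If $s_0$ is real, we take a boundary value. Thus
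\begin{equation}\label{first}
\WW(s_0)=2(-1)^m\sigma\epsilon^2\big(u^{-2}+o(1)\big).
\end{equation}

\medskip\noindent\textit{Step 4: second evaluation.}
Since $p(s_0)=0$, we have $\WW(s_0)=\overline{p(\bar s_0)}\,c(s_0)$. The point $\bar s_0$ corresponds to $z_1=z_0-2i\Im s_0$, and $z_1-z_0=o(1/n)$ by \eqref{s0}.

Let $Z_*$ be as in \eqref{Zstar}. By \eqref{shift}, $\TT\!\Ai=\Ai(\widehat Z)+\OO(n^{-4/3})\Ai'(Z_*)$ for $|z-z_0|\le1/n$. Cauchy's estimate for the derivative then gives
\[
\TT\!\Ai(z_1)=-2i\Im s_0\;n^{2/3}\xi'(u)\Ai'(Z_*)\,(1+o(1)).
\]
We also have $\Ai_\pm'(Z_*)=\OO(|Z_*|^{1/2})\Ai_\pm(Z_*)$, see \cite[\S9.8]{DLMF}. So \eqref{shift} gives $\TT\!\Ai_\pm(z_0)\sim\Ai_\pm(Z_*)$. The Wronskian of $\Ai$ and $\Bi$ yields $\Ai'(Z_*)\Ai_\pm(Z_*)=-i/(2\pi)$.

The factors $w$ and $F$ in \eqref{UAi} change by a factor $1+o(1)$ between $z_0$ and $z_1$, and $w(z_0)/|w(z_0)|\to(-1)^m$. By \eqref{v0} and \eqref{xi},
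\[
|F(z_0)/d|^2\,\xi'(u)\sim\frac{2\pi^2\psi(u)}{\sqrt{1-u^2}} .
\]
Inserting all this into \eqref{UAi}, we find
\[
\WW(s_0)=2(-1)^m\,n\pi\Im s_0\,\frac{\psi(u)}{\sqrt{1-u^2}}\,(1+o(1)).
\]
Comparison with \eqref{first} and \eqref{s0} gives \eqref{sharp}. The zeros with $\Im x<0$ are the complex conjugates of those treated. \qed

\end{document}
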